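\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}
\title[Dynamics of long-range quantum spin glasses]{Existence of the infinite-volume dynamics for quantum spin glasses with square-summable interactions}
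\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time evolution of quantum spin systems whose couplings are independent, centered and square summable, but not necessarily absolutely summable. The main example has couplings of random sign and of size $|x-y|^{-\alpha}$ on $\Z^d$, with $\alpha>\frac d2$. When $\alpha\le d$, the finite-volume evolutions need not converge in norm. We show that they converge strongly, for all times, in \emph{every state which is independent of the disorder} and in \emph{the limits of the quenched Gibbs states at every positive temperature}. The latter states satisfy the KMS condition for the limiting dynamics. The range $\alpha>\frac d2$ is optimal.

The proof rests on a mean-square Lieb--Robinson bound with the optimal decay $|x-y|^{-2\alpha}$. The difficulty is that an evolved state, or a Gibbs state, depends on the same couplings whose cancellations we need. We treat the evolution by viewing the state as an entire function of exponential type of the couplings. We treat the Gibbs state by annealing its partition function one site at a time along a Duhamel iteration.
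\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Long-range quantum spin glasses and their time evolution}

We place a spin with Hilbert space $\C^q$ at each site of $\Z^d$. The observables in a finite region $\Lambda$ form a matrix algebra $\fA_\Lambda$, and $\fA$ is the norm closure of the union of these algebras. A \emph{long-range quantum spin glass} is described by the Hamiltonians
\begin{equation}\label{model}
H_\Lambda=\sum_{\{x,y\}\subset\Lambda}\frac{J_{xy}}{|x-y|^{\alpha}}\,h_{xy}+\sum_{x\in\Lambda}h_x .
\end{equation}
The operators $h_{xy}\in\fA_{\{x,y\}}$ and $h_x\in\fA_{\{x\}}$ are deterministic, self-adjoint and of norm at most one. The partial traces of $h_{xy}$ over $x$ and over $y$ vanish. The $J_{xy}$ are independent real random variables with $\E J_{xy}=0$ and $\E\exp(J_{xy}^2/4)\le2$, for instance random signs or standard Gaussians. This class contains the Heisenberg and the transverse-field Ising spin glasses. The case $\alpha=d=3$ is the usual model, with independent couplings, for RKKY and dipolar glasses.

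The time evolution in $\Lambda$, and the \emph{quenched Gibbs state} at inverse temperature $\beta\ge0$, are
\begin{equation}\label{tauomega}
\tau^\Lambda_t(A):=e^{itH_\Lambda}Ae^{-itH_\Lambda},\qquad
\omega_\Lambda(A):=\frac{\tr(e^{-\beta H_\Lambda}A)}{Z_\Lambda},\qquad Z_\Lambda:=\tr e^{-\beta H_\Lambda}.
\end{equation}
Here $\tr$ is the normalized trace on $\fA$. If the couplings are bounded and $\alpha>d$, they are absolutely summable. In that case $\tau_t^\Lambda(A)$ converges in norm as $\Lambda\uparrow\Z^d$, and the limits of $\omega_\Lambda$ are KMS states for the limiting dynamics \cite{Ro,BR}.

Random signs enlarge the range in which the model is thermodynamically stable. Khanin and Sinai \cite{KS} proved that the free energy per site exists when the couplings are only \emph{square summable}, i.e.\ when $\alpha>\frac d2$. Van Enter and van Hemmen \cite{vEvH} extended this to quantum systems. For the time evolution, norm convergence fails when $\alpha\le d$, as we recall in Subsection \ref{sharp}, so that a limit can exist only in suitable states. Wreszinski \cite{Wr} constructed such a limit for commuting Ising interactions and a class of product states, where the evolution is explicit. To our knowledge, the existence of the dynamics in the square-summable class has remained open for non-commuting interactions.

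\subsection{Statement of the problem. Main Results}

We ask whether the theory of the absolutely summable case extends to all $\alpha>\frac d2$. More precisely, we want to construct the infinite-volume evolution, both after a quench and in equilibrium, and to show that the equilibrium states are KMS states for it. We write $|G|^2:=G^*G$ and
\[
\Theta(t):=\begin{cases}(1+|t|)^{d/\alpha}&\text{if }\frac d2<\alpha<d,\\
(1+|t|)\log(2+|t|)&\text{if }\alpha=d,\\
1+|t|&\text{if }\alpha>d.\end{cases}
\]
Our first result is a pair of estimates which are uniform in the volume.

\begin{main}\label{T1}
Let $\alpha>\frac d2$ and $\beta\ge0$. There is $C=C(d,\alpha,\beta)$ with the following property. Let $\Lambda$ be finite, and let $\rho$ be either the Gibbs state $\omega_\Lambda$ or a state on $\fA$ which does not depend on $J$. Let $X,Y\subset\Lambda$ be disjoint, and let $A\in\fA_X$ and $B\in\fA_Y$ have norm at most one. Then, for all $t\in\R$,
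\begin{equation}\label{T1a}
\E\,\rho\big(\big|[\tau^\Lambda_t(A),B]\big|^2\big)\le|X|\,|Y|^2\,e^{C\Theta(t)}\dist(X,Y)^{-2\alpha}.
\end{equation}
Moreover, whenever $X\subset\Lambda'\subset\Lambda$,
\begin{equation}\label{T1b}
\E\,\rho\big(\big|\tau^\Lambda_t(A)-\tau^{\Lambda'}_t(A)\big|^2\big)\le|X|^2\,e^{C\Theta(t)}\dist(X,\Z^d\setminus\Lambda')^{d-2\alpha}.
\end{equation}
\end{main}

In the next two statements, $\Lambda_n:=[-2^n,2^n]^d\cap\Z^d$. The first one applies, in particular, to the GNS representation of any initial state which is prepared without knowledge of the couplings.

\begin{main}\label{T2}
Let $\alpha>\frac d2$, and let $\pi$ be a representation of $\fA$ on a separable Hilbert space which does not depend on $J$. Then, almost surely, $\pi(\tau_t^{\Lambda_n}(A))$ converges strongly for all $A\in\fA$ and all $t\in\R$, uniformly on bounded time intervals. The convergence also holds in mean square along every sequence of volumes increasing to $\Z^d$.
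\end{main}

At low temperature, $\omega_\Lambda$ need not converge for a fixed $J$. Following Aizenman and Wehr \cite{AW}, we therefore consider the joint law of the pair $(J,\omega_\Lambda)$. These laws are tight. A weak limit of them along a sequence of volumes increasing to $\Z^d$ is called a \emph{metastate}.

\begin{main}\label{T3}
Let $\alpha>\frac d2$ and $0<\beta<\infty$, and let $\mu$ be a metastate. For $\mu$-almost every $(J,\omega)$, the operators $\tau_t^{\Lambda_n}(A)$ converge strongly in the GNS representation $\pi_\omega$, for all $A\in\fA$ and all $t\in\R$. The limit extends to a $\sigma$-weakly continuous one-parameter group of automorphisms of $\pi_\omega(\fA)''$, and $\omega$ is a $\beta$-KMS state for this group.
\end{main}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are special cases of Proposition \ref{volume}, Theorem \ref{quench} and Theorem \ref{kms} below. Those results allow $k$-body interactions and an absolutely summable deterministic part. They involve no metric on the set of sites, and they need no decay beyond uniform square summability. They also give a composition law in Theorem \ref{T2} and the convergence of the dynamical correlation functions in Theorem \ref{T3}.

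The condition $\alpha>\frac d2$ and the two powers of the distance in Theorem \ref{T1} are optimal; see Subsection \ref{sharp}. We do not know whether $\Theta(t)$ can be replaced by $1+|t|$ when $\alpha\le d$. Our constants diverge as $\beta\to\infty$, and we make no claim about ground states.

\subsection{Previously known results}

The bound of Lieb and Robinson \cite{LR} was extended to power-law interactions with $\alpha>d$ in \cite{HK,NOS}; see \cite{Tr} for later refinements. Norm-convergent dynamics for disordered interactions were constructed in \cite{Ba,RS}. For $\alpha<d$, the bounds of \cite{SWK} hold after a rescaling of time which depends on the volume. The commuting model studied in \cite{Wr} goes back to Emch and Radin; see \cite{Ra}. The high-temperature phase of classical spin glasses with square-summable couplings was analyzed in \cite{FZ}.

The work closest to ours is that of C.-F.~Chen \cite{Ch}, which builds on \cite{CL,Lu}. It gives bounds on commutators for random Hamiltonians in which the couplings enter through their squares. They are obtained at infinite temperature and are also stated for non-random states, with simple exponential growth in time. For such states, we do not claim that \eqref{T1a} is an improvement, and our proof does not use the results of \cite{Ch}. It is pointed out in \cite{Ch} that Gibbs states are not covered, because they are correlated with the Hamiltonian. Estimate \eqref{T1a} treats this case at every positive temperature. Estimate \eqref{T1b}, on which Theorems \ref{T2} and \ref{T3} depend, appears to be new in both classes of states.

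Recently, Ma, Li and Deng \cite{MLD} obtained logarithmic lower bounds on thermal scrambling times, including for ensembles of random spins. We do not improve on those bounds. Our aim is rather to obtain enough decay in space to pass to infinite volume. Finally, the construction of a time evolution in the representation of an equilibrium state goes back to \cite{DS}; see \cite{DLL} for recent work on lattice bosons.

\subsection{Ideas and techniques used in the proofs}

We compare the evolutions in $\Lambda$ and in $\Lambda\setminus\{x\}$ by Duhamel's formula, and we then iterate in the smaller volume. This is a form of the self-avoiding path expansion of \cite{CL}. Each step produces a sum $\sum_yJ_{xy}G_y$, where the $G_y$ do not depend on the couplings at $x$. If this sum acted on a vector which is also independent of these couplings, its terms would be orthogonal in mean square. Such conditional estimates, together with a record of the random parameters on which each Duhamel term depends, are used in \cite{Ch}, and in \cite{So} for randomized Gross--Pitaevskii hierarchies. In our setting, the vector depends on the couplings at $x$ in two ways.

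\subsubsection{\textbf{Dependence through the evolution}}
The matrices $e^{-itH_\Lambda}$ and $e^{-\beta H_\Lambda/2}$ are entire functions of exponential type of the couplings. We measure an operator by its action on \emph{all} vectors of this kind. The resulting seminorms are stable under left and right multiplication by observables. Every failure of orthogonality costs one more factor of a coupling, so that only squares of couplings have to be summed. For Gaussian couplings, this is the mechanism behind the $L^2$ identity for the divergence operator \cite[Section 1.3]{Nu}. A class of states closed under the evolution is used in a related way in \cite{YRT}, for local systems coupled to Gaussian baths.

\subsubsection{\textbf{Dependence through the partition function}}
The factor $Z_\Lambda^{-1}$ is not entire. Its derivatives of order $n$ can be as large as $n!$, which would cancel the gain from the time integrals and restrict us to short times. We never differentiate it. At each step we are estimating a nonnegative quantity, so we can replace $Z_\Lambda$ by the lower bound $cZ_{\Lambda\setminus\{x\}}$. The average over the couplings at $x$ is then annealed, and we absorb it into a larger Hilbert space. The problem in $\Lambda\setminus\{x\}$ has exactly the original form, and the loss is one constant per step.

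\subsubsection{\textbf{The infinite-volume limit}}
One cannot obtain \eqref{T1b} by summing \eqref{T1a} over the boundary terms, since the triangle inequality loses the cancellations among them. Instead, we run the same iteration with the whole boundary interaction $H_\Lambda-H_{\Lambda'}$ in the role of the evolved observable. In Theorem \ref{T3}, we identify the limit with the modular group of $\omega$.

\subsection{Organization of the paper}

Section \ref{notation} fixes the general setting. Section \ref{estimates} contains the mean-square estimates, the main one being Proposition \ref{propagation}. In Section \ref{dynamics}, we construct the dynamics in the two classes of states. In Section \ref{power}, we return to \eqref{model}, prove Theorems \ref{T1}--\ref{T3}, and discuss their optimality.

\section{Notation}\label{notation}

The letters $C$ and $c$ denote absolute constants, unless a dependence is indicated. Inner products are antilinear in the first argument. We fix $\beta\in[0,\infty)$.

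Let $V$ be a countable set of sites, each of which carries a copy of $\C^q$. The sets $\Lambda,\Lambda',X,Y\subset V$ are always finite, and $\Lambda\uparrow V$ refers to the net of finite subsets. We write $\Lambda^x:=\Lambda\setminus\{x\}$. An element of some $\fA_X$ is called \emph{local}. The normalized partial trace at $x$, and its complement, are
\[
\Pi_xG:=\int UGU^*\,dU,\qquad Q_x:=1-\Pi_x,
\]
where $dU$ is the Haar measure on the unitary group of $\fA_{\{x\}}$.

The terms of the Hamiltonian are indexed by a countable set $\cE$. To each $a\in\cE$ correspond a set $X_a\subset V$ with $1\le|X_a|\le k$, a self-adjoint $h_a\in\fA_{X_a}$ with $\|h_a\|\le1$, and a number $\sigma_a>0$. We write $a\ni x$ for $x\in X_a$, and we assume that each set $\cE(\Lambda):=\{a:X_a\subset\Lambda\}$ is finite. The set $\cE$ is the disjoint union of a deterministic part $\cD$ and a random part $\cR$. In Sections \ref{estimates} and \ref{dynamics}, we assume the following.
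\begin{itemize}
\item[i)] For $a\in\cD$, the coupling $J_a$ is the constant $\sigma_a$.
\item[ii)] For $a\in\cR$, the couplings $J_a$ are independent, $\E J_a=0$ and $\E\exp(J_a^2/\sigma_a^2)\le2$. Furthermore, $\Pi_xh_a=0$ for all $x\in X_a$.
\item[iii)] $\displaystyle\kappa:=\sup_{x\in V}\Big(\sum_{a\in\cD,\,a\ni x}\sigma_a+\sum_{a\in\cR,\,a\ni x}\sigma_a^2\Big)<\infty$.
\end{itemize}
We set $H_\Lambda:=\sum_{a\in\cE(\Lambda)}J_ah_a$, and we define $\tau^\Lambda_t$, $\omega_\Lambda$ and $Z_\Lambda$ by \eqref{tauomega}. The probability space is $\Omega:=\R^{\cR}$ with the product measure. We regard $H_\Lambda$ as an affine function of $J\in\C^{\cR(\Lambda)}$, where $\cR(\Lambda):=\cR\cap\cE(\Lambda)$, and we write $|z|_1:=\sum_a|z_a|$.

For $a\in\cR$, assumption ii) implies
\begin{equation}\label{subg}
\E e^{\theta J_a}\le e^{c\theta^2\sigma_a^2}\quad(\theta\in\R),\qquad
\E\big[|J_a|^je^{\theta|J_a|}\big]\le C\sigma_a^je^{\theta^2\sigma_a^2}\quad(\theta\ge0,\ 0\le j\le4).
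\end{equation}
The first bound is \cite[Proposition 2.5.2]{Ve}. The second one follows from $|\xi|^j\le Ce^{\xi^2/2}$ and $\theta\sigma_a|\xi|\le\frac12\xi^2+\frac12\theta^2\sigma_a^2$, with $\xi=J_a/\sigma_a$.

For self-adjoint matrices $M$ and $N$, we will use the Peierls--Bogoliubov and Golden--Thompson inequalities \cite{Ca}:
\begin{equation}\label{PBGT}
\tr(e^M)\exp\Big(\frac{\tr(e^MN)}{\tr(e^M)}\Big)\le\tr e^{M+N}\le\tr(e^Me^N).
\end{equation}

Given a parameter $R\ge1+\beta$, we define the \emph{effective strengths}
\begin{equation}\label{weights}
w_a:=\begin{cases}\sigma_a&\text{if }a\in\cD,\\ \min(\sigma_a,R\sigma_a^2)&\text{if }a\in\cR,\end{cases}
\qquad\lambda:=1+\sup_{x\in V}\sum_{a\ni x}w_a\le1+R\kappa .
\end{equation}
Let $W(x,y):=\sum_{a\ni x,\,a\ni y}w_a$ for $x\ne y$, and let $W(x,x):=0$. The row sums of $W$ are at most $k\lambda$, so $W$ is a bounded operator on $\ell^\infty(V)$.

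\section{The mean-square estimates}\label{estimates}

\subsection{Seminorms adapted to the disorder}

By a \emph{random observable in $\Lambda$}, we mean a continuous map $G$ from $\R^{\cR(\Lambda)}$ to some local algebra $\fA_X$, such that $\E\|G\|^2<\infty$. The set $X$ need not be contained in $\Lambda$.

\begin{definition}\label{class}
Let $T\ge0$. The class $\cA(\Lambda,T)$ consists of the entire functions $\varphi:\C^{\cR(\Lambda)}\to\cK$ such that
\begin{equation}\label{type}
\|\varphi(J+z)\|\le Z_\Lambda(J)^{1/2}\,e^{T|z|_1}\qquad\text{for all real $J$ and complex $z$.}
\end{equation}
Here $\cK$ is any separable Hilbert space which carries a representation of $\fA$; we omit the representation from the notation. For a random observable $G$ in $\Lambda$, we set
\[
\tn{G}_{\Lambda,T}:=\sup_{\varphi\in\cA(\Lambda,T)}\Big(\E\,\frac{\|G(J)\varphi(J)\|^2}{Z_\Lambda(J)}\Big)^{1/2}.
\]
\end{definition}

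This is a seminorm. It is nondecreasing in $T$, and it is at most $(\E\|G\|^2)^{1/2}$. We can apply Minkowski's integral inequality to it by first fixing $\varphi$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{itemize}
\item[i)] If $B$ is a deterministic local observable, then $\tn{G'GB}_{\Lambda,T}\le\sup_J\|G'\|\cdot\|B\|\cdot\tn{G}_{\Lambda,T}$.
\item[ii)] If $\Lambda'\subset\Lambda$, then $\tn{Ge^{itH_{\Lambda'}}}_{\Lambda,T}\le\tn{G}_{\Lambda,T+|t|}$. Hence $\tn{\tau_t^{\Lambda'}(G)}_{\Lambda,T}\le\tn{G}_{\Lambda,T+|t|}$.
\item[iii)] We have $\tn{Q_xG}_{\Lambda,T}\le2\tn{G}_{\Lambda,T}$. If $B\in\fA_Y$ is deterministic, then
\[
\tn{[G,B]}_{\Lambda,T}\le2\|B\|\sum_{y\in Y}\tn{Q_yG}_{\Lambda,T}.
\]
\item[iv)] There is $\varphi\in\cA(\Lambda,\beta/2)$ such that $\|G\varphi\|^2=Z_\Lambda\,\omega_\Lambda(|G|^2)$ for all $G$ and all real $J$.
\item[v)] If $\beta=0$, then $Z_\Lambda=1$, and every constant unit vector belongs to $\cA(\Lambda,0)$.
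\end{itemize}
\end{lemma}

\begin{proof}
If $\|B\|\le1$ and $\varphi\in\cA(\Lambda,T)$, then $B\varphi\in\cA(\Lambda,T)$. This gives i). For real $J$, the Lie--Trotter formula yields $\|e^{itH_{\Lambda'}(J+z)}\|\le e^{|t||z|_1}$. Thus $e^{itH_{\Lambda'}}\varphi\in\cA(\Lambda,T+|t|)$, which gives ii).

By i), each $\Pi_x$ is a contraction for the seminorm. Let $Y=\{y_1,\dots,y_n\}$. The operator $\Pi_{y_1}\cdots\Pi_{y_n}G$ commutes with $B$, and it differs from $G$ by $\sum_j\Pi_{y_1}\cdots\Pi_{y_{j-1}}Q_{y_j}G$. Together with i), this proves iii).

For iv), let $\cK=L^2(\fA,\tr)$, on which $\fA$ acts by left multiplication, and let $\varphi:=e^{-\beta H_\Lambda/2}$. We write $H_\Lambda(J+z)=H+N$, where $H=H_\Lambda(J)$ and $\|N\|\le|z|_1$. H\"older's inequality for the trace gives
\[
\big\|(e^{-\beta H/2n}e^{-\beta N/2n})^n\big\|_{2}\le\|e^{-\beta H/2n}\|_{2n}^n\,e^{\beta\|N\|/2}\le Z_\Lambda(J)^{1/2}e^{\beta|z|_1/2}.
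\]
We obtain \eqref{type} by letting $n\to\infty$. Statement v) is immediate.
\end{proof}

\subsection{Removing one site}

In this subsection, we fix $x\in\Lambda$. We write $J=(J',J'')$, where $J'$ consists of the couplings with $a\in\cR(\Lambda)$ and $a\ni x$, and $J''$ consists of those with $a\in\cR(\Lambda^x)$. We abbreviate $Z:=Z_\Lambda(J)$ and $Z'':=Z_{\Lambda^x}(J'')$. The expectation in $J'$ is denoted by $\E'$.

\begin{lemma}\label{anneal}
Let $K_0:=e^{\beta\kappa+c\beta^2\kappa}$.
\begin{itemize}
\item[i)] For all real $J$, we have $Z\ge e^{-\beta\kappa}Z''$.
\item[ii)] Let $F$ be a set of coordinates of $J'$, and let $m_a\ge0$, $a\in F$, be measurable functions on $\R$. Suppose that $\psi(J',\zeta)\in\cK$ is continuous, is entire in $\zeta\in\C^{\cR(\Lambda^x)}$, and satisfies
\begin{equation}\label{psi}
\|\psi(J',J''+z)\|\le\prod_{a\in F}m_a(J_a)\cdot Z^{1/2}e^{T|z|_1}
\end{equation}
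for all real $J$ and all $z\in\C^{\cR(\Lambda^x)}$. Then, for every random observable $G$ in $\Lambda^x$,
\[
\E\,\frac{\|G\psi\|^2}{Z''}\le M\,\tn{G}_{\Lambda^x,T}^2,\qquad\text{provided that}\quad M:=K_0\prod_{a\in F}\E\big[m_a(J_a)^2e^{\beta|J_a|}\big]<\infty .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $a\in\cR$ with $a\ni x$, we have $\tr(e^{-\beta H_{\Lambda^x}}h_a)=\tr(e^{-\beta H_{\Lambda^x}}\Pi_xh_a)=0$. The deterministic terms containing $x$ have total norm at most $\kappa$. Hence i) follows from the first inequality in \eqref{PBGT}.

For ii), we remove the terms containing $x$ from $H_\Lambda$ one at a time, by the second inequality in \eqref{PBGT}. If $a\in F$ or $a\in\cD$, we use $e^{-\beta J_ah_a}\le e^{\beta|J_a|}$. For the remaining $a$, we integrate in $J_a$ and use the operator inequality $\E e^{-\beta J_ah_a}\le e^{c\beta^2\sigma_a^2}$, which follows from \eqref{subg} and the spectral theorem. We obtain, for every $J''$,
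\begin{equation}\label{annealed}
\E'\Big[\prod_{a\in F}m_a(J_a)^2\,Z\Big]\le MZ''.
\end{equation}
Let $\cK'$ be the space of square-integrable $\cK$-valued functions of $J'$, with the pointwise action of $\fA$. We define $\Phi(\zeta):=\psi(\cdot,\zeta)$. By \eqref{psi} and \eqref{annealed},
\[
\|\Phi(J''+z)\|_{\cK'}^2\le MZ''e^{2T|z|_1}.
\]
In particular, $\Phi$ is a locally bounded $\cK'$-valued function. It is weakly holomorphic by the theorems of Fubini and Morera, and so it is entire. If $M=0$, there is nothing to prove. Otherwise $M^{-1/2}\Phi\in\cA(\Lambda^x,T)$. Since $G$ does not depend on $J'$, we have $\E'\|G\psi\|^2=\|G\Phi\|_{\cK'}^2$, and ii) follows from Definition \ref{class}.
\end{proof}

The next estimate replaces the orthogonality of a sum with independent centered coefficients.

\begin{proposition}\label{khintchine}
Let $R\ge1+\beta$ and $0\le T\le R$. For each $a\in\cE(\Lambda)$ with $a\ni x$, let $G_a$ be a random observable in $\Lambda^x$. Then, with sums taken over these $a$,
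\begin{equation}\label{kh}
\tn{\sum_aJ_aG_a}_{\Lambda,T}^2\le K\lambda\sum_aw_a\tn{G_a}_{\Lambda^x,T}^2,\qquad K:=Ce^{C\kappa(\beta+\beta^2)}.
\end{equation}
\end{proposition}

\begin{proof}
We fix $\varphi\in\cA(\Lambda,T)$, and we let $N_a:=\tn{G_a}_{\Lambda^x,T}$. On $\cK$-valued functions of $J$, we use the inner product $(f,g):=\E[\langle f,g\rangle/Z'']$ and its norm $\|\cdot\|_*$. By Lemma \ref{anneal} i), it suffices to estimate $\|\sum_aJ_aG_a\varphi\|_*$. In this proof, $\lesssim$ allows a factor of the form $Ce^{C\kappa(\beta+\beta^2)}$. We call $a$ \emph{weak} if $a\in\cR$ and $R\sigma_a\le1$, in which case $w_a=R\sigma_a^2$. Otherwise, we call $a$ \emph{strong}, and then $w_a=\sigma_a$.

\medskip
\textbf{1)} \emph{The strong terms.} We apply Lemma \ref{anneal} ii) to $\psi=J_a\varphi$, with $F=\{a\}$ if $a\in\cR$, and to $\psi=\varphi$, with $F=\emptyset$, if $a\in\cD$. By \eqref{subg}, and since $\sigma_a^2\le\kappa$ for $a\in\cR$,
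\begin{equation}\label{strong}
\|J_aG_a\varphi\|_*\lesssim\sigma_aN_a=w_aN_a .
\end{equation}

\medskip
\textbf{2)} \emph{Dependence of $\varphi$ on the weak couplings.} Let $a\ne b$ be weak. We obtain $\varphi_a$ from $\varphi$ by setting $J_a=0$, and $\varphi_{ab}$ by setting $J_a=J_b=0$. If $g$ is an entire function of one variable with $\|g(\xi)\|\le Le^{R|\xi|}$, then Cauchy's estimate on circles of radius $1/R$ gives $\|g'(\xi)\|\le3RLe^{R|\xi|}$. Hence
\[
\|g(\xi)-g(0)\|\le3R|\xi|e^{R|\xi|}L .
\]
We combine this with \eqref{type}. It follows that each of the functions below satisfies \eqref{psi}, with the indicated weight $\prod m$:
\[
\begin{array}{ll}
J_a\varphi_a:&|J_a|e^{R|J_a|},\\[2pt]
J_a\varphi_{ab}:&|J_a|e^{R|J_a|}\cdot e^{R|J_b|},\\[2pt]
J_a(\varphi-\varphi_a):&3RJ_a^2e^{R|J_a|},\\[2pt]
J_a(\varphi_a-\varphi_{ab}):&|J_a|e^{R|J_a|}\cdot3R|J_b|e^{R|J_b|}.
\end{array}
\]
For weak $a$, we have $(2R+\beta)\sigma_a\le3$. Therefore, Lemma \ref{anneal} ii) and \eqref{subg} give
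\begin{gather}
\|J_aG_a\varphi_a\|_*+\|J_aG_a\varphi_{ab}\|_*\lesssim\sigma_aN_a,\label{w1}\\
\|J_aG_a(\varphi-\varphi_a)\|_*\lesssim R\sigma_a^2N_a=w_aN_a,\label{w2}\\
\|J_aG_a(\varphi_a-\varphi_{ab})\|_*\lesssim R\sigma_a\sigma_bN_a.\label{w3}
\end{gather}

\medskip
\textbf{3)} \emph{Almost orthogonality.} We recall that $G_a$, $G_b$ and $Z''$ do not depend on $J'$. The integrand of $(J_aG_a\varphi_{ab},J_bG_b\varphi_b)$ is $J_b$ times a function which does not depend on $J_b$. It is integrable by \eqref{w1}, so this inner product vanishes. In the same way, integration in $J_a$ shows that $(J_aG_a(\varphi_a-\varphi_{ab}),J_bG_b\varphi_{ab})=0$. Consequently,
\[
(J_aG_a\varphi_a,J_bG_b\varphi_b)=\big(J_aG_a(\varphi_a-\varphi_{ab}),\,J_bG_b(\varphi_b-\varphi_{ab})\big).
\]
By \eqref{w3}, the modulus of this quantity is $\lesssim R^2\sigma_a^2\sigma_b^2N_aN_b=w_aw_bN_aN_b$. For the diagonal terms, we use \eqref{w1} and $\sigma_a^2\le w_a$. Thus
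\begin{equation}\label{w4}
\Big\|\sum_{a\text{ weak}}J_aG_a\varphi_a\Big\|_*^2\lesssim\sum_aw_aN_a^2+\Big(\sum_aw_aN_a\Big)^2 .
\end{equation}

\medskip
By \eqref{strong}, \eqref{w2} and the triangle inequality, the right-hand side of \eqref{w4} also bounds $\|\sum_aJ_aG_a\varphi\|_*^2$. By the Cauchy--Schwarz inequality and \eqref{weights}, it is at most $\lambda\sum_aw_aN_a^2$.
\end{proof}

\subsection{The propagation estimate}

Let $K_1:=32kK$, and let
\[
P_t:=e^{\lambda|t|}\exp(K_1|t|W).
\]
The entries $P_t(x,y)$ are nonnegative and nondecreasing in $|t|$, and the row sums are at most $e^{(1+kK_1)\lambda|t|}$.

\begin{proposition}\label{propagation}
Let $R\ge1+\beta$. For every $\Lambda$, let $O_\Lambda$ be a random observable in $\Lambda$ with values in $\fA_\Lambda$. Suppose that $s:V\to[0,\infty)$ is bounded and that
\begin{equation}\label{source}
\tn{O_\Lambda-O_{\Lambda^x}}_{\Lambda,R}^2\le s(x)\qquad\text{whenever }x\in\Lambda .
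\end{equation}
Then, for all $\Lambda$, all $x\in V$ and all $|t|\le R$,
\begin{equation}\label{prop1}
\tn{Q_x\tau^\Lambda_t(O_\Lambda)}_{\Lambda,R-|t|}^2\le8(P_ts)(x).
\end{equation}
In particular, if $B\in\fA_Y$ and $\|B\|\le1$, then
\begin{equation}\label{prop2}
\tn{[\tau^\Lambda_t(O_\Lambda),B]}_{\Lambda,R-|t|}^2\le32|Y|\sum_{y\in Y}(P_ts)(y).
\end{equation}
\end{proposition}

\begin{proof}
Estimate \eqref{prop2} follows from \eqref{prop1} and Lemma \ref{basic} iii). We prove \eqref{prop1} by induction on $|\Lambda|$. We take $t\ge0$, since negative times are treated in the same way. If $x\notin\Lambda$, the left-hand side vanishes, and this covers the case $\Lambda=\emptyset$. Let $x\in\Lambda$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\tau_t^\Lambda(O_\Lambda)=\tau_t^{\Lambda^x}(O_{\Lambda^x})+\tau_t^\Lambda(O_\Lambda-O_{\Lambda^x})
+i\int_0^t\tau^\Lambda_{t-u}\Big(\sum_{a\in\cE(\Lambda),\,a\ni x}J_aG_a(u)\Big)du,
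\end{equation}
where
\[
G_a(u):=[h_a,\tau_u^{\Lambda^x}(O_{\Lambda^x})]
\]
is a random observable in $\Lambda^x$. The first term on the right-hand side of \eqref{duhamel} is annihilated by $Q_x$. By Lemma \ref{basic} ii) and \eqref{source}, the second term has seminorm $\tn{\cdot}_{\Lambda,R-t}$ at most $s(x)^{1/2}$.

For the third term, let $f_u:=8P_us$. Lemma \ref{basic} iii) and the induction hypothesis in $\Lambda^x$ imply
\[
\tn{G_a(u)}_{\Lambda^x,R-u}^2\le4k\sum_{y\in X_a\setminus\{x\}}f_u(y).
\]
We next use Lemma \ref{basic} ii), and then Proposition \ref{khintchine} with $T=R-u$:
\[
\tn{\tau^\Lambda_{t-u}\big(\textstyle\sum_aJ_aG_a(u)\big)}_{\Lambda,R-t}^2\le\tn{\textstyle\sum_aJ_aG_a(u)}_{\Lambda,R-u}^2\le4kK\lambda\,(Wf_u)(x).
\]
As in \cite{Ch}, we integrate by means of the weighted Cauchy--Schwarz inequality
\[
\Big(\int_0^tg(u)^{1/2}\,du\Big)^2\le\frac1\lambda\int_0^te^{\lambda(t-u)}g(u)\,du .
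\]
Since $Q_x$ has norm at most $2$ for our seminorm, we arrive at
\begin{align*}
\tn{Q_x\tau^\Lambda_t(O_\Lambda)}_{\Lambda,R-t}^2&\le8s(x)+K_1\int_0^te^{\lambda(t-u)}(Wf_u)(x)\,du\\
&=8s(x)+8e^{\lambda t}\big((e^{K_1tW}-1)s\big)(x)\le f_t(x).
\end{align*}
This closes the induction.
\end{proof}

\begin{remark}
In the iteration, the time available for the evolution decreases by $t-u$ while the exponential type increases by $t-u$. Their sum remains equal to $R$. This is why $\lambda$ and $K_1$ are the same at every step, and why no smallness of $t$ or $\beta$ is needed.
\end{remark}

\section{The infinite-volume dynamics}\label{dynamics}

\subsection{Commutators and the dependence on the volume}

Given $T\ge0$, we define $w_a$, $\lambda$ and $P_t$ with
\begin{equation}\label{RT}
R:=1+\beta+3T .
\end{equation}
We introduce the quantity
\begin{equation}\label{eps}
\varepsilon_{X,T}(\Lambda'):=32K\lambda T^2|X|\sum_{x\in X}\sum_{y\in V}P_T(x,y)\sum_{a\ni y,\ X_a\not\subset\Lambda'}w_a .
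\end{equation}
The innermost sum is at most $\lambda$ and decreases to zero as $\Lambda'\uparrow V$. The rows of $P_T$ are summable. By dominated convergence, $\varepsilon_{X,T}(\Lambda')$ decreases to zero as $\Lambda'\uparrow V$.

We will also need a quantity which is uniform in time. Let $\delta_{X,T}(\Lambda')$ be the supremum of
\[
\E\Big[\frac1{Z_\Lambda}\sup_{|t|\le T}\big\|\big(\tau_t^{\Lambda_1}(A)-\tau_t^{\Lambda_2}(A)\big)\varphi\big\|^2\Big]
\]
over all $\Lambda,\Lambda_1,\Lambda_2$ with $\Lambda'\subset\Lambda_j\subset\Lambda$, all $A\in\fA_X$ with $\|A\|\le1$, and all $\varphi\in\cA(\Lambda,T)$. It is nondecreasing in $X$ and in $T$, and nonincreasing in $\Lambda'$.

\begin{proposition}\label{volume}
Let $|t|\le T$, and let $A\in\fA_X$ and $B\in\fA_Y$ have norm at most one.
\begin{itemize}
\item[i)] If $X\subset\Lambda$, then $\tn{[\tau_t^\Lambda(A),B]}_{\Lambda,T}^2\le32|Y|\sum_{x\in X,\,y\in Y}P_T(y,x)$.
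\item[ii)] If $\Lambda'\subset\Lambda$, then $\tn{\tau_t^\Lambda(A)-\tau_t^{\Lambda'}(A)}_{\Lambda,T}^2\le\varepsilon_{X,T}(\Lambda')$.
\item[iii)] We have $\delta_{X,T}(\Lambda')\le CK^{1/2}\lambda T|X|\,\varepsilon_{X,T}(\Lambda')^{1/2}$. In particular, $\delta_{X,T}(\Lambda')\to0$ as $\Lambda'\uparrow V$.
\end{itemize}
\end{proposition}

\begin{proof}
For i), we let $O_\Lambda:=A$ if $X\subset\Lambda$, and $O_\Lambda:=0$ otherwise. Then \eqref{source} holds with $s=\mathbf 1_X$, and we apply \eqref{prop2}.

For the other two claims, we take a set $\mathcal F\subset\cE$ and let $O_\Lambda:=\sum_{a\in\mathcal F\cap\cE(\Lambda)}J_ah_a$. We apply Proposition \ref{khintchine} with $G_a=h_a$ for $a\in\mathcal F$, and with $G_a=0$ otherwise. It shows that \eqref{source} holds with
\[
s(y)=K\lambda\sum_{a\in\mathcal F,\,a\ni y}w_a\le K\lambda^2 .
\]
Hence, by \eqref{prop2} and \eqref{RT}, for $|u|\le T$,
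\begin{equation}\label{boundary}
\tn{[\tau_u^\Lambda(O_\Lambda),A]}_{\Lambda,2T}^2\le32|X|\sum_{x\in X}(P_us)(x).
\end{equation}

To prove ii), we choose $\mathcal F=\{a:X_a\not\subset\Lambda'\}$, so that $O_\Lambda=H_\Lambda-H_{\Lambda'}$. By differentiating $u\mapsto\tau^{\Lambda'}_{t-u}(\tau_u^\Lambda(A))$, we find
\[
\tau_t^\Lambda(A)-\tau_t^{\Lambda'}(A)=i\int_0^t\tau^{\Lambda'}_{t-u}\Big(\tau_u^\Lambda\big([\tau^\Lambda_{-u}(O_\Lambda),A]\big)\Big)du .
\]
By Lemma \ref{basic} ii), the two outer evolutions raise the type from $T$ to $T+|t|\le2T$. Thus ii) follows from \eqref{boundary}.

To prove iii), we set $D(t):=\tau_t^{\Lambda_1}(A)-\tau_t^{\Lambda_2}(A)$. By ii), applied to $\Lambda_1\subset\Lambda$ and to $\Lambda_2\subset\Lambda$, we have $\tn{D(t)}_{\Lambda,T}\le2\varepsilon_{X,T}(\Lambda')^{1/2}$. The time derivative of $\tau_t^{\Lambda_j}(A)$ is $i\tau_t^{\Lambda_j}([H_{\Lambda_j},A])$. We use \eqref{boundary} with $u=0$ and $\mathcal F=\cE(\Lambda_j)$ to obtain $\tn{D'(t)}_{\Lambda,T}\le CK^{1/2}\lambda|X|$. Since $D(0)=0$,
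\[
\sup_{|t|\le T}\|D(t)\varphi\|^2\le2\int_{-T}^T\|D(t)\varphi\|\,\|D'(t)\varphi\|\,dt .
\]
We divide by $Z_\Lambda$, take expectations, and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}
A sequence $(\Lambda_n)_n$ increasing to $V$ is \emph{rapid} if $\sum_n\delta_{X,T}(\Lambda_n)^{1/2}<\infty$ for all $X$ and all $T$.
\end{definition}

By Proposition \ref{volume} iii) and a diagonal argument, every sequence increasing to $V$ has a rapid subsequence. This choice is deterministic. It can be made in terms of $\beta$ and of the sets $X_a$ and sizes $\sigma_a$ alone.

\subsection{The case of states which are independent of the disorder}

In this subsection, we take $\beta=0$.

\begin{theorem}\label{quench}
Let $\pi$ be a representation of $\fA$ on a separable Hilbert space $\cK$, and let $(\Lambda_n)_n$ be rapid.
\begin{itemize}
\item[i)] Almost surely, for all $A\in\fA$, the strong limit $\tau_t(A):=\lim_n\pi(\tau_t^{\Lambda_n}(A))$ exists, uniformly for $t$ in bounded sets. Each $\tau_t$ is a $*$-homomorphism from $\fA$ to $\pi(\fA)''$, and $t\mapsto\tau_t(A)$ is strongly continuous.
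\item[ii)] For all $A\in\fA$, $\psi\in\cK$ and $T\ge0$,
\[
\lim_{\Lambda\uparrow V}\E\sup_{|t|\le T}\big\|\big(\tau_t(A)-\pi(\tau_t^\Lambda(A))\big)\psi\big\|^2=0 .
\]
In particular, two rapid sequences almost surely give the same limit.
\item[iii)] For all $A\in\fA$, $\psi\in\cK$ and $t,u\in\R$, we have the composition law
\[
\lim_{\Lambda\uparrow V}\E\big\|\big(\tau_u(\tau_t^\Lambda(A))-\tau_{u+t}(A)\big)\psi\big\|^2=0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
All of the maps $\tau_t^\Lambda$ are isometric. It therefore suffices to consider $A\in\fA_X$ with $\|A\|\le1$, and unit vectors $\psi$. In i), we can restrict $A$, $\psi$ and $T$ to countable sets. By Lemma \ref{basic} v),
\[
\E\sum_n\sup_{|t|\le T}\big\|\pi\big(\tau_t^{\Lambda_{n+1}}(A)-\tau_t^{\Lambda_n}(A)\big)\psi\big\|\le\sum_n\delta_{X,T}(\Lambda_n)^{1/2}<\infty .
\]
This proves the convergence in i). The remaining assertions in i) pass to bounded, locally uniform strong limits.

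By Fatou's lemma, the expectation in ii) is at most $\delta_{X,T}(\Lambda)$. For iii), let $T=|t|+|u|$ and $\Lambda\subset\Lambda_n$. By Lemma \ref{basic} ii) and Proposition \ref{volume} ii),
\[
\E\big\|\pi\big(\tau_u^{\Lambda_n}(\tau_t^\Lambda(A))-\tau_{u+t}^{\Lambda_n}(A)\big)\psi\big\|^2\le\tn{\tau_t^\Lambda(A)-\tau_t^{\Lambda_n}(A)}_{\Lambda_n,|u|}^2\le\varepsilon_{X,T}(\Lambda).
\]
We let $n\to\infty$, using i) and Fatou's lemma, and then we let $\Lambda\uparrow V$.
\end{proof}

\subsection{The case of Gibbs states}

We now take $\beta>0$. Let $\cS$ be the state space of $\fA$ with the weak-$*$ topology, which is compact and metrizable. Let $\mu_\Lambda$ be the law of $(J,\omega_\Lambda)$ on $\Omega\times\cS$. The first marginal does not depend on $\Lambda$, so these laws are tight. A \emph{metastate} is a weak limit $\mu$ of $\mu_{\Gamma_j}$, for some sequence of finite sets $\Gamma_j$ increasing to $V$. For $\omega\in\cS$, we denote the GNS representation by $\pi_\omega$ and its cyclic vector by $\Psi_\omega$, and we set $\fM_\omega:=\pi_\omega(\fA)''$.

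We use the following form of the Tomita--Takesaki theorem \cite[Theorems 2.5.14 and 5.3.10]{BR}. Suppose that $\Psi$ is a cyclic and separating unit vector for a von Neumann algebra $\fM$. The antilinear map $M\Psi\mapsto M^*\Psi$ is closable. Its closure $S$ has the polar decomposition $S=\mathcal J\Delta^{1/2}$, where $\mathcal J$ is antiunitary, $\Delta$ is positive and injective, and $\Delta\Psi=\Psi$. The maps $M\mapsto\Delta^{-it/\beta}M\Delta^{it/\beta}$ form a $\sigma$-weakly continuous group of automorphisms of $\fM$, and the vector state of $\Psi$ is a $\beta$-KMS state for this group.

\begin{theorem}\label{kms}
Let $\mu=\lim_j\mu_{\Gamma_j}$ be a metastate, and let $(\Lambda_n)_n$ be rapid.
\begin{itemize}
\item[i)] For $\mu$-almost every $(J,\omega)$, there is a $\sigma$-weakly continuous group $(\tau_t)_{t\in\R}$ of automorphisms of $\fM_\omega$ such that, for all $A\in\fA$,
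\[
\pi_\omega(\tau_t^{\Lambda_n}(A))\to\tau_t(\pi_\omega(A))
\]
strongly, and uniformly for $t$ in bounded sets. The vector state of $\Psi_\omega$ is a $\beta$-KMS state for this group.
\item[ii)] Let $A_1,\dots,A_m$ be local, and let $t_1,\dots,t_m\in\R$. As $j\to\infty$, the random variable
\[
\omega_{\Gamma_j}\big(\tau^{\Gamma_j}_{t_1}(A_1)\cdots\tau^{\Gamma_j}_{t_m}(A_m)\big)
\]
converges in law, jointly with $J$, to $\langle\Psi_\omega,\tau_{t_1}(\pi_\omega(A_1))\cdots\tau_{t_m}(\pi_\omega(A_m))\Psi_\omega\rangle$ under $\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
We omit the subscript $\omega$ from $\pi_\omega$, $\Psi_\omega$ and $\fM_\omega$. In Steps 1 and 2, the observables $A$ and $B$ range over a countable set of local observables of norm at most one, whose linear span contains all local observables. The conclusions then extend by linearity, outside a single $\mu$-null set.

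\medskip
\textbf{Step 1:} Convergence on the cyclic vector.

Let $B\in\fA_X$ and $T\ge\beta/2$. The function
\[
g_n(J,\omega):=\sup_{|t|\le T}\omega\big(|\tau_t^{\Lambda_{n+1}}(B)-\tau_t^{\Lambda_n}(B)|^2\big)^{1/2}
\]
is bounded and continuous on $\Omega\times\cS$. By Lemma \ref{basic} iv), we have $\int g_n^2\,d\mu_\Lambda\le\delta_{X,T}(\Lambda_n)$ for all $\Lambda\supset\Lambda_{n+1}$. The same bound then holds for $\mu$, and so $\sum_ng_n<\infty$ almost everywhere. Therefore, for almost every $(J,\omega)$, the limit
\[
\xi_B(t):=\lim_{n\to\infty}\pi(\tau_t^{\Lambda_n}(B))\Psi
\]
exists locally uniformly in $t$, for all local $B$. It is a bounded continuous function of $t$, and $\xi_B(0)=\pi(B)\Psi$.

\medskip
\textbf{Step 2:} The KMS identity passes to the limit.

Let $\gamma_v(t):=e^{-(t-v)^2}$, and let $f(t)=t^\ell\gamma_v(t)$, where $\ell\ge0$ is an integer and $v\in\mathbb Q$. We define the bounded continuous functions
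\[
I_\Lambda(J,\omega):=\int_\R\Big[f(t)\,\omega\big(A\tau_t^\Lambda(B)\big)-f(t+i\beta)\,\omega\big(\tau_t^\Lambda(B)A\big)\Big]dt .
\]
By the cyclicity of the trace, $\omega_\Lambda(A\tau^\Lambda_{t+i\beta}(B))=\omega_\Lambda(\tau_t^\Lambda(B)A)$. A shift of the contour then gives $I_\Lambda(J,\omega_\Lambda)=0$.

Let $\Lambda\supset\Lambda_n$. We apply the Cauchy--Schwarz inequality for $\omega_\Lambda$ to $I_{\Lambda_n}-I_\Lambda$, and we use the definition of $\delta_{X,T}$ for both $B$ and $B^*$. This yields
\[
\int|I_{\Lambda_n}|\,d\mu_\Lambda\le\int_\R\big(|f(t)|+|f(t+i\beta)|\big)\min\big(2,\delta_{X,\beta+|t|}(\Lambda_n)^{1/2}\big)\,dt .
\]
The right-hand side does not depend on $\Lambda$, so it also bounds $\int|I_{\Lambda_n}|\,d\mu$. It tends to zero as $n\to\infty$. By Step 1, $I_{\Lambda_n}$ converges $\mu$-almost everywhere, and hence its limit is zero. In other words, for almost every $(J,\omega)$, for all local $B$, and for all $f$ as above,
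\begin{equation}\label{kmsid}
\int_\R f(t)\,\langle M^*\Psi,\xi_B(t)\rangle\,dt=\int_\R f(t+i\beta)\,\langle\xi_{B^*}(t),M\Psi\rangle\,dt
\end{equation}
whenever $M=\pi(A)$ with $A$ local. Both sides are weakly continuous linear functionals of $M$, so \eqref{kmsid} holds for all $M\in\fM$. In Steps 3 and 4, we fix such a pair $(J,\omega)$.

\medskip
\textbf{Step 3:} The vector $\Psi$ is separating for $\fM$.

Suppose that $M\in\fM$ and $M\Psi=0$. By \eqref{kmsid} with $f=\gamma_v$, the convolution of the bounded continuous function $\langle M^*\Psi,\xi_B(\cdot)\rangle$ with a Gaussian vanishes. Hence the function itself vanishes. At $t=0$, we find that $M^*\Psi$ is orthogonal to every $\pi(B)\Psi$, so $M^*\Psi=0$. We can apply this conclusion to $NM$ for any $N\in\fM$, and we get $M^*N^*\Psi=0$. Since $\Psi$ is cyclic, $M=0$.

\medskip
\textbf{Step 4:} The limit is the modular group.

Let $S$ and $\Delta$ be associated with $(\fM,\Psi)$, and write $\Delta=e^{-\beta\cL}$ with $\cL$ self-adjoint. Since $S$ is closed, $\xi_B(t)$ is in its domain and $S\xi_B(t)=\xi_{B^*}(t)$. For the same reason, the vector $\chi:=\int f(t+i\beta)\xi_B(t)\,dt$ is in the domain of $S$. We use \eqref{kmsid} with $M^*$ in place of $M$:
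\[
\int_\R f(t)\,\langle M\Psi,\xi_B(t)\rangle\,dt=\langle S\chi,SM\Psi\rangle=\langle\Delta^{1/2}M\Psi,\Delta^{1/2}\chi\rangle .
\]
The space $\fM\Psi$ is a core for $\Delta^{1/2}$. Thus, for every $\eta$ with bounded spectral support with respect to $\cL$,
\[
\int_\R f(t)\,\langle\eta,\xi_B(t)\rangle\,dt=\int_\R f(t+i\beta)\,\langle e^{-\beta\cL}\eta,\xi_B(t)\rangle\,dt .
\]
We apply this identity with $f(t)=(-it)^\ell\gamma_v(t)/\ell!$ and with $\cL^\ell\eta$ in place of $\eta$, and we sum over $\ell\ge0$. The Gaussian factor justifies the summation. On the right-hand side, the series produces $e^{(it+\beta)\cL}e^{-\beta\cL}\eta=e^{it\cL}\eta$. Therefore
\[
\int_\R\gamma_v(t)g(t)\,dt=\int_\R\gamma_v(t+i\beta)g(t)\,dt,\qquad g(t):=\langle e^{it\cL}\eta,\xi_B(t)\rangle .
\]
The function $v\mapsto\int\gamma_vg$ is entire and is bounded on horizontal strips. By the last identity, it has period $i\beta$. It is constant by Liouville's theorem, and so $g$ is constant. The admissible vectors $\eta$ are dense, and we conclude that
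\[
\xi_B(t)=e^{it\cL}\pi(B)\Psi=\tau_t(\pi(B))\Psi,\qquad\tau_t(M):=\Delta^{-it/\beta}M\Delta^{it/\beta}.
\]
It follows that $\pi(\tau_t^{\Lambda_n}(B))$ converges to $\tau_t(\pi(B))$ on $\fM'\Psi$, locally uniformly in $t$. This subspace is dense by Step 3, and the operators are uniformly bounded, so the convergence is strong. It extends to all $B\in\fA$ by approximation in norm. Together with the Tomita--Takesaki theorem, this proves i).

\medskip
\textbf{Step 5:} Correlation functions.

We may assume that $A_p\in\fA_X$ and $\|A_p\|\le1$ for all $p$. Let
\[
c_\Lambda(J,\omega):=\omega\big(\tau^\Lambda_{t_1}(A_1)\cdots\tau^\Lambda_{t_m}(A_m)\big),\qquad T:=\frac\beta2+2\sum_p|t_p| .
\]
For $\Lambda\supset\Lambda_n$, we replace the factors $\tau^\Lambda_{t_p}(A_p)$ by $\tau^{\Lambda_n}_{t_p}(A_p)$ one at a time. By Lemma \ref{basic} i) and ii), the factors to the left of a difference can be dropped, and each factor to its right raises the type by twice its time. Lemma \ref{basic} iv) and Proposition \ref{volume} ii) then give
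\[
\int|c_\Lambda-c_{\Lambda_n}|\,d\mu_\Lambda\le m\,\varepsilon_{X,T}(\Lambda_n)^{1/2}.
\]
For fixed $n$, the function $c_{\Lambda_n}$ is continuous on $\Omega\times\cS$. By i), it converges $\mu$-almost everywhere, as $n\to\infty$, to the limit named in ii). We obtain ii) by letting first $j\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Power-law interactions}\label{power}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

The model \eqref{model} fits the setting of Section \ref{notation} with $k=2$. The random terms are indexed by the pairs $a=\{x,y\}$, with $J_a=|x-y|^{-\alpha}J_{xy}$ and $\sigma_a=2|x-y|^{-\alpha}$. The deterministic terms are the $h_x$. We have $\kappa<\infty$ because $\alpha>\frac d2$. In this subsection, constants may depend on $d$, $\alpha$ and $\beta$.

Let $F(r):=\min(r^{-\alpha},Rr^{-2\alpha})$ and $\nu:=\sum_{x\ne0}F(|x|)\ge1$. Then $W(x,y)\le4F(|x-y|)$ and $\lambda\le C\nu$. We split the sum defining $\nu$ at $|x|=R^{1/\alpha}$, and we find
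\begin{equation}\label{nu}
\nu\le C\begin{cases}R^{d/\alpha-1}&\text{if }\frac d2<\alpha<d,\\ \log(2+R)&\text{if }\alpha=d,\\ 1&\text{if }\alpha>d.\end{cases}
\end{equation}
Let $r:=|x-y|>0$. Every path of $n$ steps from $x$ to $y$ has a step of length at least $r/n$, and $F(r/n)\le n^{2\alpha}F(r)$. We choose this step and sum freely over the other $n-1$ increments. This gives
\[
W^n(x,y)\le n^{1+2\alpha}4^n\nu^{n-1}F(r)\le(C\nu)^nF(r).
\]
With $R$ as in \eqref{RT}, we have $\nu(1+T)\le C\Theta(T)$ by \eqref{nu}. Summing the exponential series, we obtain
\begin{equation}\label{Pbound}
P_T(x,y)\le e^{C\Theta(T)}|x-y|^{-2\alpha}\quad(x\ne y),\qquad\sum_yP_T(x,y)\le e^{C\Theta(T)}.
\end{equation}

We next estimate \eqref{eps}. Let $x\in X\subset\Lambda'$ and $L:=\dist(X,\Z^d\setminus\Lambda')$. If $|y-x|\le L/2$, then $y\in\Lambda'$, and every $a\ni y$ with $X_a\not\subset\Lambda'$ is a pair of length at least $L/2$. For these $y$, the innermost sum in \eqref{eps} is at most $CRL^{d-2\alpha}$. For the other $y$, it is at most $\lambda$, while \eqref{Pbound} gives $\sum_{|y-x|>L/2}P_T(x,y)\le e^{C\Theta(T)}L^{d-2\alpha}$. Hence
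\begin{equation}\label{epsbound}
\varepsilon_{X,T}(\Lambda')\le|X|^2e^{C\Theta(T)}L^{d-2\alpha}.
\end{equation}

We take $T=\beta/2+|t|$, so that $\Theta(T)\le C\Theta(t)$. For the Gibbs state, Theorem \ref{T1} follows from Lemma \ref{basic} iv), Proposition \ref{volume} i) and ii), \eqref{Pbound} and \eqref{epsbound}. For a state which does not depend on $J$, we argue in the same way with $\beta=0$, and we apply Lemma \ref{basic} v) to its GNS vector.

By \eqref{epsbound} and Proposition \ref{volume} iii), the dyadic cubes form a rapid sequence for every $\beta$. Theorems \ref{T2} and \ref{T3} are therefore contained in Theorems \ref{quench} and \ref{kms}. \qed

\subsection{Optimality}\label{sharp}

We use the explicitly solvable model of \cite{Ra,Wr}. Let $q=2$, and let $S^1,S^3$ be Pauli matrices. We take $h_{xy}=S^3_xS^3_y$ and $h_x=0$, and we let the $J_{xy}$ be random signs. Here we allow any $\alpha>0$. If $0\in\Lambda$, then
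\begin{equation}\label{ising}
\tau_t^\Lambda(S_0^1)=S_0^1\exp\Big(-2it\sum_{y\in\Lambda\setminus\{0\}}|y|^{-\alpha}J_{0y}S_0^3S_y^3\Big).
\end{equation}
Let us fix $t\ne0$ and note three consequences.

\medskip
\textbf{1)} For $y\in\Lambda\setminus\{0\}$, we have the operator identity
\[
\big|[\tau_t^\Lambda(S_0^1),S_y^1]\big|^2=4\sin^2(2t|y|^{-\alpha}).
\]
Thus the power $2\alpha$ in \eqref{T1a} is attained in every state, and in particular at every temperature.

\medskip
\textbf{2)} For $0\in\Lambda'\subset\Lambda$, averaging over the signs gives the operator identity
\[
\E\big|\tau_t^\Lambda(S_0^1)-\tau_t^{\Lambda'}(S_0^1)\big|^2=2-2\prod_{y\in\Lambda\setminus\Lambda'}\cos(2t|y|^{-\alpha}).
\]
If $\alpha\le\frac d2$, the product tends to zero as $\Lambda\uparrow\Z^d$, for each fixed $\Lambda'$. Hence the mean-square convergence in Theorem \ref{T2} fails in every representation. If $\alpha>\frac d2$ and $\Lambda'=[-L,L]^d\cap\Z^d$ with $L$ large, then the limit of the right-hand side is comparable to $L^{d-2\alpha}$. Thus the power in \eqref{T1b} cannot be improved.

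\medskip
\textbf{3)} Let $\alpha\le d$, and fix $J$. Let $\psi$ be the product vector with $S_0^3=1$, and with $S_y^3=J_{0y}$ for $y\ne0$. By \eqref{ising},
\[
\tau_t^\Lambda(S_0^1)\psi=\exp\Big(-2it\sum_{y\in\Lambda\setminus\{0\}}|y|^{-\alpha}\Big)S_0^1\psi .
\]
The series diverges while its terms tend to zero, so this vector has no limit as $\Lambda\uparrow\Z^d$. In particular, the evolutions do not converge in norm. This also shows that Theorems \ref{T2} and \ref{T3} cannot be extended to states which depend on the disorder in an arbitrary way.

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman, J.~Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990), 489--528.

\bibitem{Ba} S.~D.~Barreto, \emph{A quantum spin system with random interactions I}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 347--356.

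\bibitem{BR} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1, 2}, 2nd ed., Springer, 1987, 1997.

\bibitem{Ca} E.~Carlen, \emph{Trace inequalities and quantum entropy: an introductory course}, Contemp. Math. \textbf{529} (2010), 73--140.

\bibitem{Ch} C.-F.~Chen, \emph{Concentration of OTOC and Lieb-Robinson velocity in random Hamiltonians}, arXiv:2103.09186.

\bibitem{CL} C.-F.~Chen, A.~Lucas, \emph{Operator growth bounds from graph theory}, Comm. Math. Phys. \textbf{385} (2021), 1273--1323.

\bibitem{DLL} A.~Deuchert, J.~Lampart, M.~Lemm, \emph{Dynamics and equilibrium states of infinite systems of lattice bosons}, arXiv:2505.13170.

\bibitem{DS} D.~A.~Dubin, G.~L.~Sewell, \emph{Time translations in the algebraic formulation of statistical mechanics}, J. Math. Phys. \textbf{11} (1970), 2990--2998.

\bibitem{vEvH} A.~C.~D.~van Enter, J.~L.~van Hemmen, \emph{The thermodynamic limit for long-range random systems}, J. Stat. Phys. \textbf{32} (1983), 141--152.

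\bibitem{FZ} J.~Fr\"ohlich, B.~Zegarlinski, \emph{The high-temperature phase of long-range spin glasses}, Comm. Math. Phys. \textbf{110} (1987), 121--155.

\bibitem{HK} M.~B.~Hastings, T.~Koma, \emph{Spectral gap and exponential decay of correlations}, Comm. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem{KS} K.~M.~Khanin, Ya.~G.~Sinai, \emph{Existence of free energy for models with long-range random Hamiltonians}, J. Stat. Phys. \textbf{20} (1979), 573--584.

\bibitem{LR} E.~H.~Lieb, D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{Lu} A.~Lucas, \emph{Non-perturbative dynamics of the operator size distribution in the Sachdev-Ye-Kitaev model}, J. Math. Phys. \textbf{61} (2020), 081901.

\bibitem{MLD} Y.~Ma, W.~Li, D.-L.~Deng, \emph{Static bounds on thermal fast scrambling}, arXiv:2611.20958.

\bibitem{NOS} B.~Nachtergaele, Y.~Ogata, R.~Sims, \emph{Propagation of correlations in quantum lattice systems}, J. Stat. Phys. \textbf{124} (2006), 1--13.

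\bibitem{Nu} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Ra} C.~Radin, \emph{Approach to equilibrium in a simple model}, J. Math. Phys. \textbf{11} (1970), 2945--2955.

\bibitem{Ro} D.~W.~Robinson, \emph{Statistical mechanics of quantum spin systems. II}, Comm. Math. Phys. \textbf{7} (1968), 337--348.

\bibitem{RS} E.~B.~Roon, J.~H.~Schenker, \emph{Disordered ground states of ergodic quantum spin systems}, arXiv:2603.19475.

\bibitem{So} V.~Sohinger, \emph{Local existence of solutions to randomized Gross-Pitaevskii hierarchies}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1759--1835.

\bibitem{SWK} D.-M.~Storch, M.~van den Worm, M.~Kastner, \emph{Interplay of soundcone and supersonic propagation in lattice models with power law interactions}, New J. Phys. \textbf{17} (2015), 063021.

\bibitem{Tr} M.~C.~Tran, A.~Y.~Guo, C.~L.~Baldwin, A.~Ehrenberg, A.~V.~Gorshkov, A.~Lucas, \emph{Lieb-Robinson light cone for power-law interactions}, Phys. Rev. Lett. \textbf{127} (2021), 160401.

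\bibitem{Ve} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Wr} W.~F.~Wreszinski, \emph{Approach to equilibrium for a class of random quantum models of infinite range}, J. Stat. Phys. \textbf{138} (2010), 567--578.

\bibitem{YRT} X.-H.~Yu, M.~Rudner, R.~Trivedi, \emph{Light-cones in many-body open quantum systems with memory}, arXiv:2410.15481.

\end{thebibliography}

\end{document}
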